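\documentclass[a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\Pol}{\operatorname{Pol}^{\mathbb R}(G_q)}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Cf}{\mathfrak C}
\newcommand{\Uq}{U_q(\mathfrak g)}
\newcommand{\Uev}{U^{\mathrm{ev}}}
\newcommand{\weights}{\mathbf P}
\newcommand{\roots}{\mathbf Q}
\newcommand{\wrm}{\mathrm w}

\begin{document}

\title[The Lee--Voigt dichotomy]{A short proof of the Lee--Voigt dichotomy for quantised function algebras}
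\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Voigt have shown that a primitive ideal of the quantised coordinate ring $\Ocal(G_q)$ is the kernel of a topologically irreducible bounded Hilbert space representation precisely when its Joseph stratum is homogeneous. We give a simpler proof, in which both directions come from the fact that the highest weight column of a unitary corepresentation has length one. For inhomogeneous strata, this identity makes one explicit element nilpotent in every normed algebra. For homogeneous strata, it combines with the Schur orthogonality relations to produce the required representations. Neither the Bruhat order nor Soibelman's theorem on irreducible $*$-representations is used. We also shorten the proof of the Iwasawa decomposition for polynomial functions on complex semisimple quantum groups.
\end{abstract}

\maketitle

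\section{Introduction}

Let $K$ be a simply connected compact semisimple Lie group with complexification $G$. The irreducible representations of the coordinate ring $\Ocal(G)$ are the point evaluations, so every primitive ideal is realised on a Hilbert space. The quantised coordinate ring $\Ocal(G_q)$, where $0<q<1$, has infinite-dimensional irreducible representations, and it is no longer clear which primitive ideals can be reached by bounded operators. This question was settled by Lee and Voigt \cite{LV}. Our purpose is to give a simpler proof of their result.

The answer is phrased in terms of the decomposition
\[
\Prim(\Ocal(G_q))=\coprod_{\wrm\in W\times W}\Prim_\wrm(\Ocal(G_q))
\]
into torus orbits, where $W$ is the Weyl group. This decomposition is due to Hodges--Levasseur \cite{HL}, Joseph \cite{Joseph94}, \cite{Joseph} and Hodges--Levasseur--Toro \cite{HLT}. As in \cite{LV}, the stratum indexed by $\wrm=(w_+,w_-)$ is called \emph{homogeneous} if $w_+=w_-$, and \emph{inhomogeneous} if $w_+\neq w_-$.

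\begin{thma}[Lee--Voigt]
Each ideal in a homogeneous stratum of $\Prim(\Ocal(G_q))$ is the kernel of a topologically irreducible representation by bounded operators on a Hilbert space. No ideal in an inhomogeneous stratum is the kernel of a representation by bounded operators on a Hilbert or Banach space, irreducible or not.
\end{thma}

The two parts are proved in Theorems \ref{thm:hom} and \ref{thm:inhom}. As in \cite[Theorem 3.7]{LV}, the second part is obtained for all ideals of inhomogeneous type, whether primitive or not.

In \cite{LV} the first part is deduced from the theorem of Soibelman \cite{Soibelman}, \cite{KS}. That theorem builds representations as tensor products along reduced words, establishes their topological and algebraic irreducibility, and locates their kernels. We replace it by a direct argument. The Schur orthogonality relations show that each extremal matrix coefficient has spectral radius one, so some state takes a value of modulus one on it. The other entries in its column must then annihilate the GNS vector. Highest weight reasoning, of the kind introduced in this setting by Soibelman, does the rest. The spectral radius estimate exploits the polynomial growth of dimensions, a device familiar from the study of amenability, compare \cite{BV}.

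For the second part, Lee and Voigt use the involution to reduce to the case $w_+\ngeq w_-$ in the Bruhat order. They then invoke the description of this order by inclusions of Demazure modules, in order to discard one troublesome term from a norm estimate. The Banach space version, observed by Goto and Kitamura, requires a second case \cite[Remark 3.8]{LV}. We keep the idea of comparing the norm of a high power of a $q$-commuting element with itself, for which \cite{LV} credits an argument of Lambert. However, we apply it to the \emph{product} of the elements attached to $w_+$ and $w_-$. For this product there is no troublesome term, simply because a weight cannot equal both $w_+\rho$ and $w_-\rho$. The reduction, the Bruhat order and the case distinction all disappear.

Independently of Theorem A, we give a short proof of the Iwasawa decomposition in \cite[Theorem B]{LV}, which goes back to Podle\'s--Woronowicz \cite{PW} for the quantum Lorentz group. The algebras involved are defined in Section \ref{sec:complex}.

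\begin{thmb}[Lee--Voigt]
A unital $*$-representation of $\Pol$ by bounded operators has exactly one extension to a unital $*$-representation of $\Cf^\infty(G_q)$. The extension is nondegenerate on $\Cf^\infty_c(G_q)$.
\end{thmb}

The proof in \cite{LV} constructs the compact and the discrete part of a representation separately, and then verifies that they commute and that the former is multiplicative. We avoid these verifications by inverting a single element of $\Pol$. The results of \cite{LV} on quantum holomorphic evaluations are not revisited here.

The paper is arranged as follows. Section \ref{sec:prelim} states the standard facts about $\Ocal(G_q)$ on which we rely, all of which predate \cite{LV}. Theorem A is proved in Section \ref{sec:main}, and Theorem B in Section \ref{sec:complex}.

All algebras are complex, and inner products are linear in the second variable. A $*$-representation always acts by bounded operators on a Hilbert space. A nonzero representation by bounded operators is topologically irreducible if it has no nontrivial closed invariant subspace.

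\section{Preliminaries}\label{sec:prelim}

In this section we fix our notation. Like \cite{LV}, we follow the conventions of \cite{VY}.

\subsection{The quantised function algebra}

We write $\weights$ for the weight lattice, $\weights^+$ for the dominant weights, $\roots^+$ for the monoid generated by the simple roots $\alpha_j$, and $\rho$ for the half-sum of the positive roots. The algebra $\Uq$ has generators $E_j$, $F_j$ and $K_\nu$ for $\nu\in\weights$. It carries the involution $K_\nu^*=K_\nu$, $E_j^*=K_jF_j$, where $K_j=K_{\alpha_j}$. For $\mu\in\weights^+$ let $V(\mu)$ be the irreducible $*$-representation of highest weight $\mu$.

The $*$-algebra $\Ocal=\Ocal(G_q)$ is spanned by the matrix coefficients $c_{\xi,\eta}\colon X\mapsto\langle\xi,X\eta\rangle$ of finite direct sums of the $V(\mu)$, with product
\[
c_{\xi,\eta}\,c_{\xi',\eta'}=c_{\xi'\otimes\xi,\,\eta'\otimes\eta}.
\]
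Let $\Ocal_{\lambda,\nu}$ be the span of the $c_{\xi,\eta}$ with $\xi$ of weight $\lambda$ and $\eta$ of weight $\nu$. This defines an algebra grading with $(\Ocal_{\lambda,\nu})^*=\Ocal_{-\lambda,-\nu}$. The torus $H=\Hom(\weights,\Cbb^\times)$ acts by the algebra automorphisms $t\triangleright f=t(\nu)f$ for $f\in\Ocal_{\lambda,\nu}$.

Choose an orthonormal basis of $V(\mu)$ consisting of vectors $e^\mu_i$ of weights $\epsilon^\mu_i$, with $\epsilon_1^\mu=\mu$. The matrix with entries $u^\mu_{ij}=c_{e^\mu_i,e^\mu_j}$ is unitary, and in particular
\begin{equation}\label{eq:column}
\sum_i (u^\mu_{i1})^*u^\mu_{i1}=1.
\end{equation}
For $w\in W$ let $c_{w,\mu}$ be the unique entry $u^\mu_{i1}$ with $\epsilon^\mu_i=w\mu$, and put $c_w=c_{w,\rho}$. With the usual normalisation of the extremal weight vectors, see \cite[Section 2]{Yakimov}, one has
\begin{equation}\label{eq:mult}
c_{w,0}=1,\qquad c_{w,\lambda}\,c_{w,\mu}=c_{w,\lambda+\mu}.
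\end{equation}
The triangular decomposition \cite[Proposition 9.2.2]{Joseph} says that
\begin{equation}\label{eq:triangular}
\Ocal \text{ is spanned by the products } (u^\lambda_{k1})^*u^\mu_{i1}.
\end{equation}

Let $C(K_q)$ be the universal $C^*$-completion of $\Ocal$. Its Haar state $\phi$ satisfies the Schur orthogonality relations, see \cite[Chapter 4]{VY} or \cite{VYPlancherel}. We need only the case
\begin{equation}\label{eq:schur}
\phi\big(u^\mu_{i1}(u^\mu_{i1})^*\big)=\frac{q^{-(2\rho,\mu)}}{\sum_k q^{-(2\rho,\epsilon^\mu_k)}}.
\end{equation}

Finally, the universal $R$-matrix \cite[Theorem 3.108]{VY} has the form
\begin{equation}\label{eq:R}
\Rcal=\Theta_0\Big(1+\sum_{0\neq\gamma\in\roots^+}\Theta_\gamma\Big),
\qquad \Theta_\gamma\in U_q(\mathfrak n_+)_\gamma\otimes U_q(\mathfrak n_-)_{-\gamma},
\end{equation}
where $\Theta_0$ multiplies a tensor of weights $\lambda,\nu$ by $q^{(\lambda,\nu)}$, and $\Theta_{\alpha_j}$ is a nonzero multiple of $E_j\otimes F_j$. The braiding, that is, $\Rcal$ followed by the flip, is $\Uq$-linear.

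\subsection{The Joseph stratification}

For $w\in W$ let $I^+_w$ be the span of all $c_{\xi,e^\mu_1}$ such that $\mu\in\weights^+$ and $\xi\in V(\mu)$ is orthogonal to $U_q(\mathfrak n_+)V(\mu)_{w\mu}$. For $\wrm=(w_+,w_-)$ let $I_\wrm$ be the ideal of $\Ocal$ generated by $I^+_{w_+}$ and $(I^+_{w_-})^*$. An ideal $J$ has \emph{type} $\wrm$ if
\[
I_\wrm\subseteq J\qquad\text{and}\qquad c_{w_+,\lambda}\,c_{w_-,\mu}^*\notin J\quad\text{for all }\lambda,\mu\in\weights^+.
\]
The stratum $\Prim_\wrm(\Ocal)$ consists of the primitive ideals of type $\wrm$. We use Joseph's stratification theorem in the following form, see \cite{Joseph94}, \cite[Section 10.3]{Joseph}, and \cite{HLT}, \cite[Theorem 2.3]{Yakimov} for numerical $q$. It is purely algebraic, and it is the only result on primitive ideals that we need.

\begin{thm}[Joseph]\label{thm:joseph}
The sets $\Prim_\wrm(\Ocal)$ partition $\Prim(\Ocal)$, and each of them is a single $H$-orbit.
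\end{thm}

Each $w\in W$ determines a grading of $\Ocal$ by real numbers,
\[
\deg_w(f)=(\rho,\nu)-(w\rho,\lambda),\qquad f\in\Ocal_{\lambda,\nu},
\]
and $\deg_w(f^*)=-\deg_w(f)$. Since $w^{-1}\epsilon^\mu_i$ is a weight of $V(\mu)$, we have $\mu-w^{-1}\epsilon^\mu_i\in\roots^+$. Hence
\begin{equation}\label{eq:positive}
\deg_w(u^\mu_{i1})=(\rho,\mu-w^{-1}\epsilon_i^\mu)\geq0,
\quad\text{with equality if and only if }\epsilon^\mu_i=w\mu.
\end{equation}
The next relations are well known, see \cite[9.1.5]{Joseph}. We include the proof so that the signs can be checked.

\begin{lem}\label{lem:commutation}
Let $\wrm=(w_+,w_-)$ and $f\in\Ocal_{\lambda,\nu}$. Then, modulo $I_\wrm$,
\[
f\,c_{w_+}\equiv q^{\deg_{w_+}(f)}\,c_{w_+}f,\qquad
f\,c_{w_-}^*\equiv q^{\deg_{w_-}(f)}\,c_{w_-}^*f.
\]
\end{lem}

\begin{proof}
We may assume $f=c_{\xi,\eta}$ for vectors $\xi,\eta$ of weights $\lambda,\nu$ in a module $V$. Write $c_w=c_{v',v}$, where $v,v'\in V(\rho)$ have weights $\rho,w\rho$. By \eqref{eq:R}, the braiding $B\colon V(\rho)\otimes V\to V\otimes V(\rho)$ satisfies
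\[
B(v\otimes\eta)=q^{(\rho,\nu)}\eta\otimes v,\qquad
B^*(\xi\otimes v')=q^{(w\rho,\lambda)}v'\otimes\xi+\sum_k v_k\otimes\xi_k,
\]
where each $v_k$ has weight strictly below $w\rho$, so that $c_{v_k,v}\in I_w^+$. Therefore
\[
q^{(\rho,\nu)}c_wf=c_{\xi\otimes v',\,B(v\otimes\eta)}=c_{B^*(\xi\otimes v'),\,v\otimes\eta}\in q^{(w\rho,\lambda)}fc_w+\Ocal I^+_w.
\]
For $w=w_+$ this is the first relation. For the second, let $w=w_-$, replace $f$ by $f^*$, and take adjoints.
\end{proof}

\section{Bounded representations and the primitive spectrum}\label{sec:main}

We now prove the two parts of Theorem A. They are independent of each other.

\subsection{Homogeneous strata}

Fix $w\in W$. We begin by constructing a highest weight vector.

\begin{lem}\label{lem:vacuum}
There is a unital $*$-representation $\pi$ of $\Ocal$ with a cyclic unit vector $\Omega$ such that, for all $\mu\in\weights^+$,
\begin{enumerate}
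\item[(a)] $\Omega$ is an eigenvector of $\pi(c_{w,\mu})$ and of $\pi(c_{w,\mu}^*)$,
\item[(b)] $\pi(u^\mu_{i1})\Omega=0$ whenever $\epsilon^\mu_i\neq w\mu$.
\end{enumerate}
\end{lem}

\begin{proof}
Being entries of unitary matrices, the $c_{w,\mu}$ are contractions in $C(K_q)$. Since $q<1$, the numerator in \eqref{eq:schur} is the largest summand of the denominator. By \eqref{eq:mult} we thus get
\[
\|c_w^m\|^2=\|c_{w,m\rho}\|^2\geq\phi(c_{w,m\rho}\,c_{w,m\rho}^*)\geq\frac1{\dim V(m\rho)}.
\]
Weyl's dimension formula shows that $\dim V(m\rho)$ is a polynomial in $m$. Hence $c_w$ has spectral radius one.

By \eqref{eq:mult}, the closed span of the $c_{w,\mu}$ is a commutative unital Banach algebra, so it has a character $\chi$ with $|\chi(c_w)|=1$. Each $c_{w,\mu}$ occurs in a factorisation $c_w^m=c_{w,\mu}\,c_{w,m\rho-\mu}$ into contractions, with $m$ large, and so $|\chi(c_{w,\mu})|=1$ as well. As $\|\chi\|=\chi(1)=1$, the Hahn--Banach theorem extends $\chi$ to a state on $C(K_q)$. Let $(\pi,\Omega)$ be its GNS representation.

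The contraction $T=\pi(c_{w,\mu})$ satisfies $|\langle\Omega,T\Omega\rangle|=1$. By the equality case of the Cauchy--Schwarz inequality, $T\Omega$ and $T^*\Omega$ are multiples of $\Omega$ of norm one. This gives (a). By \eqref{eq:column} we have $\sum_i\|\pi(u^\mu_{i1})\Omega\|^2=1$, and the term $\|T\Omega\|^2$ already equals $1$. This gives (b).
\end{proof}

\begin{thm}\label{thm:hom}
The representations $\pi_t(f)=\pi(t\triangleright f)$ for $t\in H$ are topologically irreducible, and
\[
\Prim_{(w,w)}(\Ocal)=\{\Ker(\pi_t)\mid t\in H\}.
\]
\end{thm}

\begin{proof}
We write $f\xi$ for $\pi(f)\xi$, and degrees refer to $\deg_w$. We claim that
\begin{equation}\label{eq:highest}
f\Omega=0\ \text{ if }\deg_w(f)>0,\qquad f\Omega\in\Cbb\Omega\ \text{ if }\deg_w(f)=0.
\end{equation}
By \eqref{eq:triangular} it suffices to consider $f=y^*x$ with $x=u^\mu_{i1}$ and $y=u^\lambda_{k1}$. If $f\Omega\neq0$ then $x=c_{w,\mu}$ by Lemma \ref{lem:vacuum}(b). In this case \eqref{eq:positive} gives $\deg_w(f)=-\deg_w(y)\leq0$, with equality only if $y=c_{w,\lambda}$. Together with Lemma \ref{lem:vacuum}(a), this proves the claim.

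Let $T$ be a bounded operator commuting with $\pi(\Ocal)$, and put $\xi=T\Omega-\langle\Omega,T\Omega\rangle\Omega$. If $f$ has nonnegative degree, then $f\Omega\in\Cbb\Omega$ is orthogonal to $\xi$. If $f$ has negative degree, then $f^*\Omega=0$, so $f^*\xi=0$ and again $f\Omega\perp\xi$. Since $\Omega$ is cyclic, $\xi=0$ and $T$ is a scalar. Thus $\pi$ is topologically irreducible.

Next, write a nonzero vector of the dense subspace $D=\Ocal\Omega$ as $v=f_1\Omega+\dots+f_n\Omega$, where $f_1\Omega\neq0$ and the $f_k$ have strictly increasing degrees. Then \eqref{eq:highest} gives
\[
f_1^*v=f_1^*f_1\Omega=\|f_1\Omega\|^2\,\Omega.
\]
Hence $D$ is a simple $\Ocal$-module, and its annihilator $\Ker(\pi)$ is primitive.

By Theorem \ref{thm:joseph}, $\Ker(\pi)$ has some type $(w_+,w_-)$. Let $c$ be either $c_{w_+}$ or $c_{w_-}$. Since $\pi$ preserves adjoints, the definition of type gives $\pi(c)\neq0$, and Lemma \ref{lem:commutation} gives $\pi(c\,\Ocal)=\pi(\Ocal c)$. So $\Ocal c\,\Omega=cD\neq0$, which means $c\,\Omega\neq0$. Lemma \ref{lem:vacuum}(b) now forces $w_\pm\rho=w\rho$, that is, $w_+=w_-=w$.

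Finally, $\pi_t$ has the same range as $\pi$, so it is topologically irreducible. Its kernel is $t^{-1}\triangleright\Ker(\pi)$, and these ideals make up $\Prim_{(w,w)}(\Ocal)$ by Theorem \ref{thm:joseph}.
\end{proof}

\begin{rmk}
The final twisting step is the one used in \cite{LV}. Everything before it takes the place of the appeal to Soibelman's theorem made there. His classification shows a posteriori that $\pi$ is one of his representations, so the $\pi_t$ are the representations in \cite[Theorem 3.2]{LV}. That theorem also computes the stabiliser of $\Ker(\pi)$ in $H$, using \cite[Theorem 3.1]{Yakimov}. This computation plays no role in Theorem A and is not reproved here.
\end{rmk}

\subsection{Inhomogeneous strata}

The second part of Theorem A is contained in the following statement.

\begin{thm}\label{thm:inhom}
Let $\wrm=(w_+,w_-)$ with $w_+\neq w_-$, and let $\theta$ be a homomorphism from $\Ocal$ to a normed algebra, not necessarily unital, which vanishes on $I_\wrm$. Then $\theta(c_{w_+}c_{w_-}^*)$ is nilpotent. Consequently, no homomorphism from $\Ocal$ to a normed algebra has a kernel of type $\wrm$.
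\end{thm}

\begin{proof}
Put $c=c_{w_+}c_{w_-}^*$, $x_i=u^\rho_{i1}$ and $k_i=\deg_{w_+}(x_i)+\deg_{w_-}(x_i)$. Since $w_+\rho\neq w_-\rho$, we have $k_i>0$ for \emph{every} $i$ by \eqref{eq:positive}. From \eqref{eq:column} and Lemma \ref{lem:commutation} we obtain
\[
c^m=\sum_i x_i^*x_i\,c^m\equiv\sum_i q^{mk_i}\,x_i^*\,c^m x_i \mod I_\wrm,
\]
and therefore
\[
\|\theta(c^m)\|\leq\Big(\sum_i q^{mk_i}\|\theta(x_i^*)\|\,\|\theta(x_i)\|\Big)\|\theta(c^m)\|.
\]
The bracket tends to zero as $m\to\infty$, so $\theta(c^m)=0$ for large $m$.

By Lemma \ref{lem:commutation} and \eqref{eq:mult}, $c^m$ is congruent modulo $I_\wrm$ to a nonzero multiple of $c_{w_+,m\rho}\,c_{w_-,m\rho}^*$. Hence $\Ker(\theta)$ is not of type $\wrm$.
\end{proof}

This completes the proof of Theorem A.

\section{Complex semisimple quantum groups}\label{sec:complex}

In this section we prove Theorem B. Nothing from Section \ref{sec:main} is used.

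\subsection{Polynomial functions and their localisation}

The function algebras of the Drinfeld double of $K_q$ are
\[
\Cf_c^\infty(G_q)=\bigoplus_{\lambda\in\weights^+}\Ocal\otimes\End(V(\lambda))
\ \subseteq\
\Cf^\infty(G_q)=\prod_{\lambda\in\weights^+}\Ocal\otimes\End(V(\lambda)),
\]
and the latter contains $\Ocal\otimes\Uq$. Put $l^-(f)=(f\otimes\id)(\Rcal^{-1})$. By definition, $\Pol$ is the $*$-algebra generated by the range of the unital homomorphism
\[
i_-\colon\Ocal\to\Ocal\otimes\Uq,\qquad i_-(u^\mu_{ij})=\sum_k u^\mu_{ik}\otimes l^-(u^\mu_{kj}).
\]
According to \eqref{eq:R} we have $l^-(u^\mu_{kj})=Y^\mu_{kj}K_{-\epsilon^\mu_j}$, where $Y^\mu_{kj}\in U_q(\mathfrak n_-)$ has weight $\epsilon^\mu_j-\epsilon^\mu_k$. Moreover $Y^\mu_{k1}=\delta_{k1}$, and $Y^\rho_{1k}$ is a nonzero multiple of $F_j$ if $\epsilon^\rho_k=\rho-\alpha_j$.

Let $\Uev\subseteq\Uq$ be the subalgebra generated by the elements $E_j$, $E_j^*=K_jF_j$ and $K_{2\nu}$ for $\nu\in\weights$. It is normalised by every $K_\nu$, so
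\[
\Lcal=\bigoplus_{\lambda,\nu\in\weights}\Ocal_{\lambda,\nu}\otimes K_\nu\Uev
\]
is a $*$-algebra. It contains $\Pol$, because $l^-(u^\mu_{kj})\in K_{-\epsilon^\mu_k}\Uev=K_{\epsilon^\mu_k}\Uev$.

The next lemma is modelled on the localisation of the locally finite part of $\Uq$ by Joseph--Letzter \cite{JL}; compare also the quantum Cholesky and QR decompositions in \cite{DCF}. The invertibility of $\pi(\kappa)$ below is a step in \cite{LV} as well.

\begin{lem}\label{lem:localisation}
Every unital $*$-representation $\pi$ of $\Pol$ extends uniquely to a unital $*$-representation of $\Lcal$, and the operators $\pi(1\otimes K_{2\nu})$ are positive.
\end{lem}

\begin{proof}
We have $i_-(u^\mu_{i1})=u^\mu_{i1}\otimes K_{-\mu}$, so unitarity of $(u^\mu_{ij})$ gives
\begin{equation}\label{eq:cholesky}
\sum_i i_-(u^\mu_{i1})^*\,i_-(u^\mu_{ik})=1\otimes K_{-\mu}\,l^-(u^\mu_{1k}).
\end{equation}
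Thus $\Pol$ contains $1\otimes K_{-2\mu}$ for $\mu\in\weights^+$, as well as $1\otimes K_{-2\rho}K_jF_j$. Put $\kappa=1\otimes K_{-2\rho}$. The algebra generated by $\Pol$ and $\kappa^{-1}$ is $*$-closed, so it contains $1\otimes\Uev$. It also contains the elements $(u^\lambda_{k1})^*u^\mu_{i1}\otimes K_{-\lambda-\mu}$. Since $K_{-\lambda-\mu}\Uev=K_{\mu-\lambda}\Uev$, it equals $\Lcal$ by \eqref{eq:triangular}.

Conjugation by $\kappa$ is diagonalisable on $\Ocal\otimes\Uq$. For $p\in\Pol$, the element $\kappa^{-1}p\kappa$ is therefore a linear combination of the $\kappa^np\kappa^{-n}$ with $n\geq0$. It follows that $\Lcal=\bigcup_n\Pol\kappa^{-n}$. In other words, $\Lcal$ is the right Ore localisation of $\Pol$ at the powers of $\kappa$.

Put $a_i=\pi(i_-(u^\rho_{i1}))$ and $b_i=\pi(i_-((u^\rho_{i1})^*))$. Then $\sum_ib_ia_i=1$ by \eqref{eq:column} and $\sum_ia_i^*a_i=\pi(\kappa)$ by \eqref{eq:cholesky}, whence
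\[
\|\xi\|^2\leq\Big(\sum_i\|b_i\|^2\Big)\langle\xi,\pi(\kappa)\xi\rangle
\]
for all vectors $\xi$. So $\pi(\kappa)$ is invertible, and $\pi$ extends uniquely to $\Lcal$. The extension preserves adjoints because it does so on generators. By \eqref{eq:cholesky} the commuting operators $\pi(1\otimes K_{-2\mu})$ with $\mu\in\weights^+$ are positive, and each $\pi(1\otimes K_{2\nu})$ is a quotient of two of them.
\end{proof}

\subsection{The Iwasawa decomposition}

The following lemma corresponds to \cite[Corollary 4.7]{LV}. Instead of spectral measures and universal $C^*$-algebras we use nilpotency of the generators, as Aristov does for Banach space representations of $\Uq$ in \cite{Aristov}.

\begin{lem}\label{lem:finite}
Let $\sigma$ be a unital $*$-representation of $\Uev$ on $\Hcal$ such that all $\sigma(K_{2\nu})$ are positive. Then there is a finite set $\Lambda\subseteq\weights^+$ such that $\sigma$ vanishes on the annihilator $N_\Lambda\subseteq\Uev$ of $\bigoplus_{\lambda\in\Lambda}V(\lambda)$.
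\end{lem}

\begin{proof}
Setting $\sigma(K_\nu)=\sigma(K_{2\nu})^{1/2}$ and $\sigma(F_j)=\sigma(K_j)^{-1}\sigma(E_j)^*$ extends $\sigma$ to a $*$-representation of $\Uq$. Indeed, the commutation relations with the $K_\nu$ hold because $aX=Xb$ implies $a^{1/2}X=Xb^{1/2}$ for positive operators $a,b$. Each remaining defining relation becomes a relation in $\Uev$ after multiplication by a suitable $K_\nu$.

If $X$ is a product of $n$ generators $E_j$, then $K_{-\rho}XK_\rho=q^{-r}X$ with $r\geq n$. Fix $n$ with $q^{-n}>\|\sigma(K_{-\rho})\|\|\sigma(K_\rho)\|$. Then $\sigma$ kills all such products. Taking adjoints, it also kills all products of $n$ generators $F_j$. In particular, every nonzero invariant subspace contains a nonzero vector of $\Hcal_0=\bigcap_j\Ker\sigma(E_j)$.

The space $\Hcal_0$ is invariant under the $K_\nu$. With $q_j=q^{(\alpha_j,\alpha_j)/2}$, the usual $\mathfrak{sl}_2$ calculation gives
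\[
0=E_j^nF_j^n\xi=[n]_{q_j}!\prod_{r=0}^{n-1}\frac{q_j^{-r}K_j-q_j^{r}K_j^{-1}}{q_j-q_j^{-1}}\,\xi,\qquad\xi\in\Hcal_0.
\]
Let $\Lambda$ be the finite set of all $\lambda\in\weights^+$ with $(\lambda,\alpha_j^\vee)<n$ for every $j$. By positivity, $\Hcal_0$ is a direct sum of joint eigenspaces on which $K_j=q^{(\alpha_j,\lambda)}$ with $\lambda\in\Lambda$. As the root lattice has finite index in $\weights$, positivity also gives $K_\nu=q^{(\nu,\lambda)}$ there for all $\nu$. A nonzero vector in such an eigenspace generates a finite-dimensional highest weight module, that is, a copy of $V(\lambda)$. Hence $\sigma(N_\Lambda)$ vanishes on the span of $\sigma(\Uq)\Hcal_0$. This span is dense, since its orthogonal complement is invariant and meets $\Hcal_0$ trivially.
\end{proof}

\begin{proof}[Proof of Theorem B]
For a finite set $\Lambda\subseteq\weights^+$ consider the projection
\[
p_\Lambda\colon\Cf^\infty(G_q)\to M_\Lambda=\bigoplus_{\lambda\in\Lambda}\Ocal\otimes\End(V(\lambda)).
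\]
On $\bigoplus_{\lambda\in\Lambda}V(\lambda)$ each $K_\nu$ acts as a polynomial in $K_{2\nu}$. So $\Uev$ has the same image as $\Uq$, namely $\bigoplus_{\lambda\in\Lambda}\End(V(\lambda))$. By the definition of $\Lcal$, it follows that $p_\Lambda$ maps $\Lcal$ onto $M_\Lambda$ with kernel $\Lcal(1\otimes N_\Lambda)$.

Let $\pi$ be a unital $*$-representation of $\Pol$. Extend it to $\Lcal$ by Lemma \ref{lem:localisation}, and choose $\Lambda$ for $\sigma(X)=\pi(1\otimes X)$ by Lemma \ref{lem:finite}. Then $\pi=\Pi_\Lambda p_\Lambda|_\Lcal$ for a unital $*$-representation $\Pi_\Lambda$ of $M_\Lambda$. Thus $\Pi_\Lambda p_\Lambda$ extends $\pi$ to $\Cf^\infty(G_q)$. It is nondegenerate on $\Cf^\infty_c(G_q)$, which contains the unit of $M_\Lambda$.

For uniqueness, let $\Pi$ be any unital $*$-representation of $\Cf^\infty(G_q)$. Enumerate $\weights^+$, let $z$ be the element whose $k$-th component is $k\cdot1$, and let $e_n$ be the central projection onto the components with $k\geq n$. Since $z-ne_n$ is the square of a self-adjoint element, we have $n\|\Pi(e_n)\|\leq\|\Pi(z)\|$. So the projection $\Pi(e_n)$ vanishes for large $n$. Any two extensions of $\pi$ therefore factor through a common $p_{\Lambda'}$. They agree on $\Lcal$ by Lemma \ref{lem:localisation}, and $p_{\Lambda'}(\Lcal)=M_{\Lambda'}$, so they are equal.
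\end{proof}

\begin{rmk}
The proof shows that the unital $*$-representations of $\Pol$ correspond bijectively to those nondegenerate $*$-representations of $\Cf^\infty_c(G_q)$ which factor through some $M_\Lambda$. This is the refined form of Theorem B given in \cite[Theorem 4.8]{LV}.
\end{rmk}

\end{document}
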